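\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}{Condition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ind}{\mathbf{1}}

\title{Posterior contraction in linear inverse problems:\\ a short proof without tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Ray's posterior contraction theorem for linear inverse problems with non-conjugate priors. The idea is to centre the posterior ball at an estimator and to average over data generated from the prior, so that the denominator in Bayes' formula cancels. One application of the Cauchy--Schwarz inequality then returns us to the true parameter. The proof needs no tests, no lower bound on the marginal likelihood, no entropy estimate and no Gaussian isoperimetry. Under the original hypotheses, it gives an explicit radius and an exponential bound on the expected posterior mass outside the ball.
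\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Outline}

Let $A:\H_1\to\H_2$ be a known bounded injective linear map between real separable Hilbert spaces, and let $Z$ be Gaussian white noise on $\H_2$. We wish to recover $f\in\H_1$ from
\begin{equation}\label{model}
Y=Af+\frac{1}{\sqrt n}Z .
\end{equation}
A prior on $f$ produces a posterior, and the question is how fast this posterior concentrates when the data come from a fixed parameter $f_0$. Ray \citep[Theorem 2.1]{Ray} gave an answer for general priors under two assumptions: the prior gives enough mass to those $f$ with $Af$ near $Af_0$, and it gives very little mass to those $f$ that are far from a suitable finite-dimensional space. All the rates in \citep{Ray}, for sieve, Gaussian and wavelet priors, are obtained by checking the hypotheses of this theorem. Our purpose is to simplify its proof.

The original argument has three layers. The first is the reduction to testing of Ghosal, Ghosh and van der Vaart \citep{GGV}, invoked in \citep{Ray} by reference, which bounds the denominator of the posterior from below and the numerator from above. The second follows Gin\'e and Nickl \citep{GN11} in turning a linear estimator into a test and bounding its two error probabilities. The third controls that estimator by Borell's inequality for suprema of Gaussian processes. The extensions of Madhuresh \citep{Ma} and of Gugushvili, van der Vaart and Yan \citep{GVY} allow more general bases and keep the reduction to testing. Knapik and Salomond \citep{KS} pass from $Af$ to $f$ through a modulus of continuity, taking as inputs a contraction theorem for $Af$ and a bound on the posterior mass outside a sieve. The recent Wasserstein analysis of Dolera, Favaro and Giordano \citep{DFG} avoids tests, but concerns Gaussian series priors and rests on Laplace approximations and a Poincar\'e inequality.

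We remove the first two layers and replace the third by the moment generating function of a chi-square variable. The quantity we study is the posterior mass $T$ outside a ball centred at the \emph{estimator}. If the parameter is drawn from the prior, the mean of $T$ is exactly the probability that the estimator misses the parameter, and this is exponentially small. Hence $T$ has a small mean under at least one parameter $f_*$ with $Af_*$ close to $Af_0$. What remains is to compare two Gaussian measures, those of $f_*$ and $f_0$. The complete proof occupies Section \ref{sec:proof}.

Each ingredient has a history. The estimator is Ray's, and the use of an estimator's concentration to prove contraction is taken from \citep{GN11,Ray}. Working under the joint law of parameter and data goes back to Doob \citep{Doob}. The closest strategy is that of Kleijn \citep{Kl}, who, building on Le Cam, proves concentration under a local prior predictive law and transfers it to the true law. He uses tests for the first stage and remote contiguity with respect to that predictive law for the second. Centring at the estimator turns the first stage into an identity, and selecting the single point $f_*$ removes the mixture from the second. Jalal, Karmalkar, Dimakis and Price \citep{JKDP} likewise analyse posterior sampling under the prior and then move to nearby signals, in compressed sensing and by means of covering numbers. The Cauchy--Schwarz change of measure is familiar from risk lower bounds, such as that of Brown and Low \citep{BL}. Our contribution is the way these devices are combined, which we have not found in the literature.

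Throughout, $\langle\cdot,\cdot\rangle_j$ and $\norm{\cdot}_j$ refer to $\H_j$ for $j=1,2$.

\subsection{Linear inverse problems}

As in \citep{Ray}, we assume that $\H_1$ has an orthonormal basis $\{e_i\}$ with $A^*Ae_i=\rho_i^2e_i$. Injectivity gives $\rho_i\neq0$, and no rate of decay is imposed. Evaluating \eqref{model} on the orthonormal vectors $\rho_i^{-1}Ae_i$ gives
\begin{equation}\label{sequence}
Y_i=\rho_i\langle f,e_i\rangle_1+\frac{1}{\sqrt n}Z_i,\qquad Z_i\ \text{independent }N(0,1).
\end{equation}
The rest of the observation is independent noise that does not involve $f$, so we identify $Y$ with $(Y_i)$. Its law and expectation are written $\P_f$ and $\E_f$. Approximation is measured in a second basis, subject to the following condition from \citep{Ray}.

\begin{condition}\label{cond}
The system $\{\phi_m\}$ is an orthonormal basis of $\H_1$, and each $\phi_m$ is a finite linear combination of the $e_i$.
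\end{condition}

\subsection{The posterior distribution and other preliminaries}

Let $\P_0$ be the law of pure noise, corresponding to $f=0$. By the Cameron--Martin formula (see, for example, \citep[Section 6.1]{GN16}), $\P_f$ has density
\begin{equation}\label{density}
p_f(Y)=\exp\Big(n\sum_i\rho_i\langle f,e_i\rangle_1Y_i-\frac n2\norm{Af}_2^2\Big)
\end{equation}
with respect to $\P_0$. For a prior $\Pi$ on $\mathcal P\subset\H_1$, the posterior is
\begin{equation}\label{bayes}
\Pi(B\mid Y)=\frac{\int_Bp_f(Y)\,d\Pi(f)}{\int_{\mathcal P}p_f(Y)\,d\Pi(f)} .
\end{equation}
As usual with this formula, the $\sigma$-algebra on $\mathcal P$ is understood to make $p_f(y)$ jointly measurable in $(f,y)$. The denominator is then positive and finite almost surely. The coordinates $\langle f,e_i\rangle_1=\rho_i^{-1}\E_0[Y_i\,p_f(Y)]$ are measurable in $f$, and therefore the sets defined by norms below are measurable too.

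\section{General contraction results}

Write $P_k$ for the orthogonal projection onto the span of $\phi_1,\dots,\phi_k$, and put
\begin{equation}\label{delta}
A_k=\{i:P_ke_i\neq0\},\qquad \delta_k=\min_{i\in A_k}|\rho_i| .
\end{equation}
Thus $i\in A_k$ exactly when $\langle\phi_m,e_i\rangle_1\ne0$ for some $m\le k$. Condition \ref{cond} makes $A_k$ finite, so $\delta_k>0$. The following is Theorem 2.1 of \citep{Ray}, with the quantitative bound \eqref{explicit} added.

\begin{theorem}\label{thm}
In the model \eqref{model}, assume Condition \ref{cond} and let $f_0\in\H_1$. Take positive numbers $\varepsilon_n,\xi_n\to0$ with $n\varepsilon_n^2\to\infty$, positive integers $k_n\to\infty$, priors $\Pi_n$ on $\mathcal P\subset\H_1$ and measurable sets $\mathcal P_n\subset\mathcal P$. Suppose that there are constants $c,C,C_1,C_2>0$ such that, for all large $n$,
\begin{gather}
k_n\le cn\varepsilon_n^2,\qquad \varepsilon_n/\delta_{k_n}\le C_1\xi_n,\label{rate}\\
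\norm{f-P_{k_n}f}_1\le C_2\xi_n\ \text{ for all }f\in\mathcal P_n,\qquad
\Pi_n(\mathcal P_n^c)\le e^{-(C+4)n\varepsilon_n^2},\label{bias}\\
\Pi_n\big(f:\norm{Af-Af_0}_2\le\varepsilon_n\big)\ge e^{-Cn\varepsilon_n^2}.\label{small}
\end{gather}
Set $M_0=C_2+4C_1\sqrt{C+c+4}$. Then, for every $n$ at which \eqref{rate}--\eqref{small} hold,
\begin{equation}\label{explicit}
\E_{f_0}\Pi_n\big(f:\norm{f-P_{k_n}f_0}_1\ge M_0\xi_n\mid Y\big)\le3e^{-3n\varepsilon_n^2/2}.
\end{equation}
In particular, if $\norm{f_0-P_{k_n}f_0}_1=O(\xi_n)$, then for some constant $M<\infty$,
\begin{equation}\label{contraction}
\Pi_n\big(f:\norm{f-f_0}_1\ge M\xi_n\mid Y\big)\to0\qquad\text{in $\P_{f_0}$-probability.}
\end{equation}
\end{theorem}

The bound \eqref{explicit} depends on $f_0$ only through the small-ball condition \eqref{small}, so it is uniform over any class on which that condition holds. It also shows that, given the other hypotheses, the bias assumption on $f_0$ is necessary for \eqref{contraction}. Indeed, if \eqref{contraction} holds, then for large $n$ there is an outcome for which the ball of radius $M\xi_n$ about $f_0$ and the ball of radius $M_0\xi_n$ about $P_{k_n}f_0$ both have posterior mass above $1/2$. These balls must meet, whence $\norm{f_0-P_{k_n}f_0}_1\le(M+M_0)\xi_n$.

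\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Fix $n$ satisfying \eqref{rate}--\eqref{small}. Write $k,P,\delta,\xi,\Pi$ for $k_n,P_{k_n},\delta_{k_n},\xi_n,\Pi_n$, and set
\[
s=n\varepsilon_n^2,\qquad K=2C_1\sqrt{C+c+4},\qquad r=(K+C_2)\xi .
\]

\paragraph{Step 1: the estimator.}
Let $\hat f=\sum_{i\in A_k}\rho_i^{-1}Y_i\,Pe_i$. Since $Pe_i=0$ for $i\notin A_k$, \eqref{sequence} shows that under any $\P_f$,
\[
W:=\sqrt n\,\delta\,(\hat f-Pf)=\sum_{i\in A_k}(\delta/\rho_i)\,Z_i\,Pe_i .
\]
This is a centred Gaussian vector in the $k$-dimensional range of $P$. Its variance along a unit vector $v$ of that range is $\sum_{i\in A_k}(\delta/\rho_i)^2\langle e_i,v\rangle_1^2\le1$, so its covariance has eigenvalues $\lambda_1,\dots,\lambda_k\in[0,1]$. Diagonalizing the covariance,
\[
\E_f\,e^{\norm{W}_1^2/4}=\prod_{j=1}^k(1-\lambda_j/2)^{-1/2}\le2^{k/2}\le e^{cs}.
\]
By \eqref{rate}, $\norm{\hat f-Pf}_1\ge K\xi$ implies $\norm{W}_1^2/4\ge(C+c+4)s$. Markov's inequality therefore gives
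\begin{equation}\label{tail}
\P_f\big(\norm{\hat f-Pf}_1\ge K\xi\big)\le e^{-(C+4)s}\qquad\text{for every }f\in\H_1 .
\end{equation}

\paragraph{Step 2: averaging over the prior.}
Define the statistic
\[
T=\Pi\big(h:\norm{h-\hat f}_1\ge r\mid Y\big)\in[0,1].
\]
By Tonelli's theorem and Bayes' formula \eqref{bayes},
\begin{equation}\label{average}
\begin{split}
\int\E_fT\,d\Pi(f)&=\E_0\Big[T\int p_f\,d\Pi(f)\Big]
=\E_0\int\ind\{\norm{h-\hat f}_1\ge r\}\,p_h\,d\Pi(h)\\
&=\int\P_h\big(\norm{h-\hat f}_1\ge r\big)\,d\Pi(h)\le2e^{-(C+4)s}.
\end{split}
\end{equation}
For the last inequality, \eqref{bias} and \eqref{tail} bound the integrand by $e^{-(C+4)s}$ on $\mathcal P_n$, while $\mathcal P_n^c$ has prior mass at most $e^{-(C+4)s}$.

\paragraph{Step 3: returning to $f_0$.}
The set in \eqref{small} has prior mass at least $e^{-Cs}$. By \eqref{average}, it contains a point $f_*$ with $\E_{f_*}T\le2e^{-4s}$. Let $L=p_{f_0}/p_{f_*}$ and $\sigma^2=n\norm{Af_*-Af_0}_2^2\le s$. By \eqref{sequence} and \eqref{density}, $\log L\sim N(-\sigma^2/2,\sigma^2)$ under $\P_{f_*}$, so $\E_{f_*}L^2=e^{\sigma^2}\le e^s$. As $T^2\le T$, the Cauchy--Schwarz inequality yields
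\begin{equation}\label{transfer}
\E_{f_0}T=\E_{f_*}[LT]\le\big(e^s\cdot2e^{-4s}\big)^{1/2}=\sqrt2\,e^{-3s/2}.
\end{equation}
Since $M_0\xi=r+K\xi$, the triangle inequality gives
\[
\Pi\big(h:\norm{h-Pf_0}_1\ge M_0\xi\mid Y\big)\le T+\ind\{\norm{\hat f-Pf_0}_1\ge K\xi\}.
\]
Taking $\E_{f_0}$ and using \eqref{tail} and \eqref{transfer} proves \eqref{explicit}. Finally, if $\norm{f_0-P_{k_n}f_0}_1\le C_3\xi_n$ for large $n$, then \eqref{explicit} and $n\varepsilon_n^2\to\infty$ give \eqref{contraction} with $M=M_0+C_3$. \qed

\end{document}
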